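# Efficient recursive estimation in a Riemannian manifold, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic gradient descent for the Fisher information metric is known to be asymptotically efficient. This statement concerns one fixed model, and assumes that the iterates remain in a neighborhood where the likelihood is well behaved. It does not say how many observations are needed before the Cramér–Rao bound can be attained. This paper answers that question for regular parametric models. The only regularity assumption is differentiability in quadratic mean, with a given modulus at a given scale $R$. A one-pass Riemannian algorithm is introduced, and is started within a fixed fraction of $R$ from the true parameter. First, in dimension $d$, its error satisfies the Gaussian bound $(1+o(1))(\sqrt d+\sqrt{2t})/\sqrt n$, with probability $1-2e^{-t}$, as soon as $nR^2\gg d+t$. Second, if the data distribution is at Hellinger distance $\omega\ll R$ from the model, its squared Hellinger risk is at most $(1+o(1))(\omega^2+d/n)$. Third, no estimator improves on the constant in $d/n$. The remainders depend on the model only through its modulus and scale. Combined with a rough preliminary estimator, the algorithm gives the first-order minimax risk of models of growing dimension. This is worked out for elliptically contoured distributions and for Gaussian mixtures.

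## 1. Introduction

Recursive estimation aims to match the accuracy of the best estimators while reading each observation only once. In Euclidean space, asymptotically efficient recursions go back to Nevel'son and Has'minskii [1] and Fabian [2]. Amari gave them a geometric form, the natural gradient [3]. On Riemannian manifolds, Bonnabel proved convergence of stochastic gradient descent [4]. Asymptotic efficiency was then obtained by averaging in [5], and by means of the information metric by Zhou and Said [6]. Recent developments include inversion-free algorithms [7] and inference along the trajectory [8].

The efficiency results in these works are limits for a fixed model. Moreover, the theorem of [6] assumes that all iterates lie in a neighborhood where the Kullback–Leibler divergence has a single stationary point. It is natural to ask when efficiency actually sets in, and which features of the model decide this. The question is not settled by allowing non-recursive estimators, since the Hájek–Le Cam theory [9, 10] also keeps the dimension fixed.

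The problem and the proposed algorithm are described in Section 2. The results are stated in Section 3. They involve a scale $R$, below which the square-root density is close to its linear approximation. For instance, $1/R$ may be a bound on the curvature of the model in Hellinger space. Informally,

- Proposition 1 gives the deviation bound of a $d$-dimensional Gaussian vector, with the same constants, whenever $nR^2\gg d+t$. One algorithm serves all sample sizes $n$ and confidence levels $t$. No stability or convexity is assumed, and no moment assumption is made beyond finite Fisher information.
- Proposition 2 gives the Cramér–Rao risk $d/n$ whenever $nR^2\gg d$. If the model is slightly wrong, it gives a Hellinger oracle inequality in which both leading constants tend to one.
- Proposition 3 is a matching lower bound for all estimators, in the same range of sample sizes.
- Proposition 4 removes the need for an initial guess. Any estimator that locates the parameter to within a fraction of $R$ can be made efficient, at the cost of one pass over further observations.

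The closest finite-sample results are of three kinds. Spokoiny [11] studies maximum likelihood in growing dimension, under exponential moment conditions on the gradient of the log-likelihood. Frostig, Ge, Kakade and Sidford [12] match empirical risk minimisation in one pass, for smooth and strongly convex problems. Under the assumption used here, both maximum likelihood and natural gradient descent can fail (Remark 3).

Next, Gupta, Lee and Price [13] treat arbitrary location models. They obtain $(1+\eta)\sqrt{d/n}+5\sqrt{\log(4/\delta)/n}$ in the metric of a smoothed Fisher information, and identify the Gaussian bound as the ideal target. Proposition 1 reaches this target, in the information metric itself, for regular models with no group structure.

Finally, the estimators of Birgé [14] and Baraud and Birgé [15] satisfy Hellinger oracle inequalities in great generality, but with constants larger than one. Beran [16] combined efficiency with Hellinger robustness, asymptotically and in fixed dimension. A theorem with the exact constants, uniform in the dimension and valid for general regular models, appears to be new.

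Section 4 contains applications, and Section 5 the proofs. The geometric lemmas are proved in Appendix A, and the main probabilistic inequality in Appendix B. Appendix C collects background and two examples.

## 2. Problem statement

Let $(P_\theta;\theta\in\Theta)$ be a statistical model with densities $p_\theta$ with respect to a $\sigma$-finite measure $\mu$. Here $\Theta$ is a connected Riemannian manifold of dimension $d$, with norm $|\cdot|$, distance $\operatorname{dist}$, and exponential map $\operatorname{Exp}$. Put
$$\psi_\theta=2\sqrt{p_\theta}\in L^2(\mu).$$
The model is *regular*: $\theta\mapsto\psi_\theta$ is continuously differentiable, with differential $J_\theta$. The metric is the *information metric*: each $J_\theta$ is a linear isometry into $L^2(\mu)$. Then [9, 10]
$$J_\theta v=\sqrt{p_\theta}\,\langle s_\theta,v\rangle,\qquad E_\theta\, s_\theta=0,\qquad E_\theta\,[s_\theta\otimes s_\theta]=I. \tag{2.1}$$
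The score $s_\theta(x)\in T_\theta\Theta$ is the natural gradient of $\log p_\theta(x)$, when this gradient exists. A jointly measurable version is fixed.

The observations $x_1,x_2,\ldots$ are i.i.d. with a distribution $P$, which need not belong to the model. After enlarging $\mu$, it has a density $p$, and $\psi_P=2\sqrt p$. The Hellinger distance is normalised as
$$h(P,P_\theta)=\|\psi_P-\psi_\theta\|.$$
Thus $h^2\le8$ and $h(P_\theta,P_{\theta'})\le\operatorname{dist}(\theta,\theta')$. The two distances agree to first order, and for either of them the Cramér–Rao value of the mean squared error is $d/n$.

The problem is to attain this value recursively, with a remainder that is uniform over models and dimensions.

The algorithm takes an initial guess $\theta^\circ$ and two radii $0<r<R$. Set
$$\beta=d/R^2,\qquad N_0=\lceil d/r^2\rceil,\qquad N_k=2^kN_0 .$$
Stage $k\ge0$ processes the observations $x_n$ with $N_k<n\le N_{k+1}$. It works in the tangent space at a base point $\tau_k$, where $\tau_0=\theta^\circ$. Write $s=s_{\tau_k}$. The stage starts from $v_{N_k}=0$ and $B_{N_k}=\beta I$, and computes
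$$w_n(x)=\big(1+\langle s(x),B_{n-1}^{-1}s(x)\rangle\big)^{-1}, \tag{2.2a}$$
$$u_n=w_n(x_n)\,s(x_n)-E_{\tau_k}[\,w_n\,s\,], \tag{2.2b}$$
$$B_n=B_{n-1}+I-w_n^2(x_n)\,s(x_n)\otimes s(x_n), \tag{2.2c}$$
$$v_n=v_{n-1}+\tfrac1n\,(u_n-v_{n-1}),\qquad \theta_n=\operatorname{Exp}_{\tau_k}(v_n). \tag{2.2d}$$
If $\operatorname{Exp}_{\tau_k}(v_n)$ is undefined, or is farther than $5r$ from $\theta^\circ$, it is *rejected* and $\theta_n=\theta^\circ$. The next base point is $\tau_{k+1}=\theta_{N_{k+1}}$.

With $w_n\equiv1$, this is natural gradient descent with step $1/n$ and a base point that is refreshed at dyadic times. The new element is the operator $B_n$, which stays positive definite (Appendix B) and acts as a budget. Each observation adds $I$ to the budget, which is the second moment predicted by (2.1). It then spends the square of its weighted score. A direction in which the scores are too large exhausts its budget and is weighted down.

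Several ingredients have precedents. Refining a rough estimate by a scoring step is Le Cam's idea [10]. The centring in (2.2b) is standard in robust statistics [17]. Reweighting observations so as to control a second-moment matrix is the principle of spectral filtering [18], and (2.2c) is inspired by the barrier method of [19].

## 3. Main results

A *modulus* is a continuous, concave, nondecreasing function $\varpi:[0,\infty)\to[0,1]$, with $\varpi(0)=0$ and $\varpi(1)=1$. Two assumptions are considered at a point $\theta^*$.

**(r1)** Whenever $\operatorname{dist}(\theta,\theta^*)\le R$ and $|v|\le R$, the point $\operatorname{Exp}_\theta(v)$ is defined, and
$$\|\psi_{\operatorname{Exp}_\theta(v)}-\psi_\theta-J_\theta v\|\le|v|\,\varpi(|v|/R).$$

**(r2)** $\theta^*$ is a stationary point of $\theta\mapsto h^2(P,P_\theta)$.

Assumption (r2) only names the target. It holds if $P=P_{\theta^*}$, or if $P_{\theta^*}$ is closest to $P$ in the model. Define
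$$\omega=h(P,P_{\theta^*}),\qquad \sigma_{n,t}=\omega+\sqrt{\frac{d+t}{n}},\qquad \varepsilon(\sigma)=\varpi\big((\sigma/R)^{1/4}\big),\qquad \Delta(\sigma)=C_0\,\varepsilon(\sigma)^{1/4}.$$
The radius $r$ is defined by $\varepsilon(r)=c_0$, so that $r/R$ depends only on $\varpi$. Here $c_0$ is a small universal constant and $C_0$ a large one. Throughout, $c$ and $C$ are positive universal constants, which may change from line to line.

**Proposition 1 (Gaussian deviations).** *Assume (r1), (r2), and $\operatorname{dist}(\theta^\circ,\theta^*)\le r$. For every $n>N_0$ and $t\ge0$, with probability at least $1-2e^{-t}$,*
$$\operatorname{dist}(\theta_n,\theta^*)\le\sqrt{\frac dn}+\sqrt{\frac{2t}n}+\sigma_{n,t}\,\Delta(\sigma_{n,t}). \tag{3.1}$$

**Proposition 2 (mean-square efficiency).** *Under the same assumptions, for every $n>N_0$,*
$$\big(\mathbb E\operatorname{dist}^2(\theta_n,\theta^*)\big)^{1/2}\le\sqrt{\frac dn}+\sigma_{n,0}\,\Delta(\sigma_{n,0}), \tag{3.2}$$
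$$\mathbb E\,h^2(P,P_{\theta_n})\le\big(1+\Delta(\sigma_{n,0})\big)\Big(\omega^2+\frac dn\Big). \tag{3.3}$$

**Proposition 3 (lower bound).** *Assume (r1), and let $n\ge N_0$. Every estimator $\hat P$ of the distribution, based on $n$ observations, satisfies*
$$\sup_{\operatorname{dist}(\theta,\theta^*)\le r}\mathbb E_\theta\,h^2(\hat P,P_\theta)\ge\Big(1-\Delta\big(\sqrt{d/n}\big)\Big)\frac dn. \tag{3.4}$$

Since $h\le\operatorname{dist}$, this lower bound also holds for the squared Riemannian distance.

Call *pilot of size $n_*$* an estimator that uses $n_*$ observations and lies within distance $r/3$ of $\theta^*$ with probability at least $3/4$.

**Proposition 4 (global efficiency).**

**(i)** *Assume (r1) and (r2), and let a pilot of size $n_*$ be given. Let $\nu\ge1$ be an integer such that $n'=n-\nu n_*>N_0$. Then $\nu$ runs of the pilot, followed by Algorithm (2.2), give an estimator $\hat\theta$ based on $n$ observations, with*
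$$\mathbb E\,h^2(P,P_{\hat\theta})\le\big(1+\Delta(\sigma_{n',0})\big)\Big(\omega^2+\frac d{n'}\Big)+8e^{-\nu/8}.$$

**(ii)** *Let $\Theta_0\subset\Theta$. Suppose that $h(P_\theta,P_{\theta'})\le\delta$ implies $\operatorname{dist}(\theta,\theta')\le r/3$ on $\Theta_0$. Suppose also that $\Theta_0$ contains a Hellinger $c\delta$-net with at most $e^H$ points. Then a single pilot, of size $\lceil C(1+H)/\delta^2\rceil$, works whenever $\theta^*\in\Theta_0$ and $\omega\le c\delta$.*

**(iii)** *Consider a sequence of models and subsets $\Theta_0$, with $\varpi$ fixed and everything else allowed to vary with $n$. Suppose that (r1) holds at every point of $\Theta_0$, that $\Theta_0$ contains a closed ball of radius $r$, and that one pilot of size $n_*$ works for all $P=P_{\theta^*}$ with $\theta^*\in\Theta_0$. If $d/(nR^2)\to0$ and $n_*\log(n/d)/n\to0$, then*
$$\inf_{\hat P}\ \sup_{\theta\in\Theta_0}\ \mathbb E_\theta\,h^2(\hat P,P_\theta)=(1+o(1))\,\frac dn, \tag{3.5}$$
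*and this value is attained by the estimator in (i).*

In particular, if $R$ and $\delta$ are bounded below and $H=O(d)$, then (3.5) holds as soon as $d/n\to0$.

**Remark 1.** Every point of every regular model satisfies (r1), for some $R$ and $\varpi$ (Appendix C). The content of Propositions 1 to 3 is that nothing else about the model enters the bounds. If $\Theta$ is complete and the second fundamental form of $\psi$ is bounded by $\kappa$, one may take $R=1/\kappa$ and $\varpi(x)=\min(x,1)$. Then $\Delta(\sigma)\le C_0(\kappa\sigma)^{1/16}$. Less smooth models are also covered. For the Laplace location model, one may take $\varpi(x)=\min(\sqrt x,1)$.

**Remark 2.** The scale $d/R^2$ is the right one. For the model $N(\theta,I)$ in $\mathbb R^d$, the radius $R$ is a universal constant, and $h^2=8(1-e^{-|\theta-\theta'|^2/8})$. By Jensen's inequality, the sample mean has risk at most $8(1-e^{-d/8n})$. So (3.5) is false unless $d/n\to0$. Now replace each observation by a fixed symbol, with probability $1-\alpha$. This multiplies $h$, $\operatorname{dist}$ and $R$ by $\sqrt\alpha$. Since now $h^2\le8\alpha$, formula (3.5) fails for $n\le cd/R^2$.

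**Remark 3.** The classical estimators do not satisfy these propositions. Appendix C gives models with $R$ bounded below, whose Kullback–Leibler divergence has a spurious local minimum arbitrarily close to $\theta^*$. For these models, the neighborhood required in [6] shrinks to a point, while $r$ stays fixed. It also gives a model satisfying (r1) for which maximum likelihood is inconsistent.

**Remark 4.** The algorithm stores $O(d^2)$ numbers, and evaluates the information metric at $O(\log n)$ base points. It needs valid choices of $R$ and $\varpi$, and one expectation under a known distribution at each step. The general pilot in (ii) may be expensive to compute. The constants and the exponents in $\Delta$ have not been optimised.

## 4. Application: estimation of ECD and of Gaussian mixtures

**Elliptically contoured distributions (ECD).** This is the example of [6]. The parameter is an $m\times m$ positive definite scatter matrix, so $d=m(m+1)/2$. At $\theta=I$, write $x=e^{\xi/2}z$. Then $z$ is uniform on the unit sphere and independent of $\xi$. Suppose $\xi$ has a positive $C^2$ density $f$. Put $\zeta=f'/f$ and $\mathcal I=E\,\zeta^2(\xi)$. It will be shown that (r1) holds at every point, with $\varpi(x)=\min(x,1)$ and
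$$\frac1R=C\,\frac{\|\zeta'(\xi)\|_2+\|\zeta(\xi)\|_4^2}{\mathcal I}, \tag{4.1}$$
provided these moments are finite.

The information metric is affine-invariant [6]. It is therefore enough to bound the second derivative of $\psi$ at $t=0$, along a unit-speed geodesic $e^{tU}$. Write $U=aI+U_0$, with $\operatorname{tr}U_0=0$. In the variables $(\xi,z)$, the log-density is
$$l_t=\log f(\xi-ta+A_t)-\tfrac m2A_t,\qquad A_t=\log\langle z,e^{-tU_0}z\rangle .$$
With $Y=\langle z,U_0z\rangle$ and $V=|U_0z|^2\ge Y^2$, its derivatives at $t=0$ are
$$l'=-\zeta\,(a+Y)+\tfrac m2Y,\qquad l''=\zeta'\,(a+Y)^2+(\zeta-\tfrac m2)(V-Y^2).$$
Unit speed means that $\mathcal Ia^2+(\mathcal I+m^2/4)\,EY^2=1$.

Hypercontractivity of Gaussian quadratic forms gives $\|Y\|_4\le3\|Y\|_2$. Also,
$$EY^2=\frac{2\operatorname{tr}U_0^2}{m(m+2)},\qquad \|V\|_2\le\operatorname{tr}U_0^2\,\|z_1^2\|_2\le2m\,EY^2 .$$
Hence $\|a+Y\|_4^2\le C/\mathcal I$, $\|mY\|_4\le C$, and $\|(\zeta-m/2)V\|_2\le4$. Since $\|\psi''\|=\|l''+l'^2/2\|_2$ and $\|\zeta\|_4^2\ge\mathcal I$, Taylor's formula gives (4.1).

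For the Kotz density, proportional to $\exp(-|x|^{2s}/2)$, the variable $\Gamma=e^{s\xi}/2$ has a gamma distribution of shape $m/2s$. Here $\zeta=m/2-s\Gamma$, $\zeta'=-s^2\Gamma$, and $\mathcal I=sm/2$. Therefore $1/R\le C\sqrt{1+s/m}$, and $R$ can be taken universal for $1\le s\le m$.

In this range, the normalised sample covariance $S$ is a pilot of size $Cm^2$. Indeed, take $\theta^*=I$ by invariance. Log-concavity gives $E|x|^4\le C(E|x|^2)^2$. So $\|S-I\|_F$ and $\operatorname{tr}(S-I)$ have second moments at most $Cm^2/n_*$, while
$$\operatorname{dist}^2(S,I)\le C\big(\|\log S\|_F^2+(\operatorname{tr}\log S)^2\big).$$
Consequently, (3.5) holds over the whole cone of scatter matrices as soon as $n/m^2\to\infty$. It is attained in one pass, with no prior knowledge of $\theta^*$.

**Gaussian mixtures.** Consider $\sum_{j\le k}\pi_jN(\mu_j,I)$ in $\mathbb R^m$, up to relabelling, so that $d=km+k-1$. Fix $k$ and a sufficiently small $\alpha>0$. Let $\Theta_\alpha$ be defined by $\pi_j\ge\alpha$, $|\mu_j|\le1/\alpha$, and $|\mu_i-\mu_j|\ge\alpha$ for $i\ne j$.

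Along a straight line in the coordinates $(\pi,\mu)$, all the means stay in a subspace of dimension at most $2k$. So the norms of the derivatives of $\psi$ can be computed in that dimension. Gaussian densities with distinct means, together with their first derivatives, are linearly independent. By compactness, on $\Theta_{\alpha/2}$ the first derivative is bounded above and below, and the second is bounded above, uniformly in $m$. By (C.1), assumption (r1) holds on $\Theta_\alpha$ with $R=R(k,\alpha)$.

Any two mixtures also involve a subspace of dimension at most $2k$. Identifiability and compactness thus give $\delta=\delta(k,\alpha)$ in Proposition 4(ii). A Euclidean net gives $H=O(m)$. After decreasing $R$, the set $\Theta_\alpha$ contains a ball of radius $r$. Hence the minimax squared Hellinger risk over $\Theta_\alpha$ is
$$(1+o(1))\,\frac{km+k-1}{n}\qquad\text{whenever } m/n\to0 .$$

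## 5. Proofs of main results

Concavity of $\varpi$ gives, for $a\ge1$,
$$\varepsilon(a\sigma)\le a^{1/4}\varepsilon(\sigma),\qquad \varpi(\sigma/R)\le\varepsilon(\sigma),\qquad \min(1,\sigma/R)\le\varepsilon(\sigma)^4. \tag{5.1}$$
In particular, $r\le c_0^4R$. Applying (r1) with $|v|=4r$ gives $4r(1-\sqrt2c_0)\le\sqrt8$. So $r\le1$, and $\beta\le N_0\le2d/r^2$.

Write $J_*=J_{\theta^*}$ and $\psi_*=\psi_{\theta^*}$, and denote adjoints by $\dagger$. Define
$$\Pi_\theta=J_\theta J_\theta^\dagger,\qquad L_\theta=J_*^\dagger J_\theta,\qquad F(\theta)=J_*^\dagger(\psi_\theta-\psi_*),\qquad T_\theta=J_\theta^\dagger(\psi_P-\psi_\theta).$$
Here $\Pi_\theta$ is an orthogonal projection, and $L_\theta$ is a contraction. The map $F$ serves as a chart around $\theta^*$. Assumption (r2) says that $T_{\theta^*}=0$.

### 5.1. Proof of Proposition 1

Three lemmas are needed. The first two are proved in Appendix A.

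**Lemma 1.** *Let $\theta$ and $\theta'$ be within distance $R$ of $\theta^*$.*

*(a) If $\ell=\operatorname{dist}(\theta,\theta^*)<R$, then $(1-\varepsilon(\ell))\,\ell\le|F(\theta)|\le\ell$.*

*(b) If $\ell=\operatorname{dist}(\theta,\theta')<R/2$, then $\|(I-\Pi_\theta)J_{\theta'}\|_{\rm op}\le6\varpi(\ell/R)$.*

*(c) For $z=\langle\lambda,s_\theta\rangle$ and $A>0$,*
$$E_\theta\big[z^2;\,|z|>A\big]\le128\,|\lambda|^2\,\varpi\big(|\lambda|/(AR)\big)^2 .$$

**Lemma 2.** *Let $0\le b\le N$, $e\in T_\tau\Theta$, and $v=(bT_\tau+e)/(N+b)$. Suppose that $S=\omega+\operatorname{dist}(\tau,\theta^*)+|e|/N$ is less than $R/4$. Then $|v|\le S$, and*
$$\big|(N+b)F(\operatorname{Exp}_\tau v)-NF(\tau)-L_\tau e\big|\le8N\,S\,\varepsilon(S). \tag{5.2}$$

The third lemma, proved in Appendix B, is the main step. Put $G(\sigma)=\sigma^2\varepsilon(\sigma)$.

**Lemma 3.** *Let $\operatorname{dist}(\tau,\theta^*)\le R$ and $N\ge\beta$. Run $b\le N$ steps of (2.2a)–(2.2c) at the base point $\tau$, starting from $\beta I$. Let $e=\sum_{i\le b}u_i-bT_\tau$. Then, for every $\lambda\in T_\tau\Theta$,*
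$$\log\mathbb E\exp\langle\lambda,e\rangle\le\frac b2|\lambda|^2+CN\Big[G(|\lambda|)+G\big(h(P,P_\tau)\big)+G\big(\sqrt{d/N}\big)\Big]. \tag{5.3}$$

Fix $n$ and $t$, and let $N_K<n\le N_{K+1}$. Stop the algorithm at time $n$. Thus stage $k\le K$ ends at $n_k=\min(N_{k+1},n)$, and $\tau_{K+1}$ stands for $\theta_n$. Let $e_k$ be the vector $e$ of Lemma 3 for stage $k$. Put
$$\ell_k=\operatorname{dist}(\tau_k,\theta^*),\qquad h_k=h(P,P_{\tau_k}),\qquad \sigma=\sigma_{n,t},\qquad a_k=(3/2)^{K-k}\sigma .$$
The rejection rule gives $\ell_k\le6r$, and the triangle inequality gives $h_k\le\omega+\ell_k$.

*A bound of the right order.* In this step, the constants $C$ do not depend on $c_0$. Let $t_k=t+K-k+1$. Since $N_k\ge n2^{k-K-1}$, one has $(d+t_k)/N_k\le Ca_k^2$.

Condition on the past at the start of stage $k$, and let $\Lambda^2=(d+t_k)/N_k+G(h_k)$. Apply (5.3) and Markov's inequality with $\lambda/\Lambda$ ranging over a $\frac12$-net of the unit sphere, of cardinality at most $5^d$. This gives $|e_k|\le CN_k\Lambda$, with probability at least $1-e^{-t_k}$. By (5.1),
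$$G(h_k)\le G(2\omega)+G(2\ell_k)\le4a_k^2+8c_0\ell_k^2 .$$
So there is an event $\Omega$, of probability at least $1-e^{-t}$, on which
$$|e_k|/N_k\le Ca_k+C\sqrt{c_0}\,\ell_k\qquad\text{for all }k\le K. \tag{5.4}$$
On this event, if $c_0$ is small enough,
$$\ell_{k+1}\le\Big(\frac{N_k}{n_k}+\frac1{10}\Big)\ell_k+Ca_k . \tag{5.5}$$

If $a_k\ge r$, this follows from $\ell_{k+1}\le6r$. Suppose $a_k<r$. Then the quantity $S_k$ of Lemma 2 satisfies $S_k\le C(\ell_k+a_k)\le Cr<R/4$, and $\varepsilon(2S_k)\le Cc_0$. The point proposed at time $n_k$ is at distance $\tilde\ell\le2S_k$ from $\theta^*$. By Lemma 1(a), (5.2) and (5.4),
$$\tilde\ell\le\frac{N_k}{n_k}\ell_k+\frac{|e_k|}{N_k}+Cc_0S_k\le\Big(\frac{N_k}{n_k}+C\sqrt{c_0}\Big)\ell_k+Ca_k .$$
If this point is rejected, then $\tilde\ell>4r$ and $\ell_{k+1}\le r$. So $\ell_{k+1}\le\tilde\ell$ in either case, which proves (5.5). The constant $c_0$ is now fixed.

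For $k<K$, the factor in (5.5) equals $3/5$, which is less than $a_{k+1}/a_k=2/3$. Also $\ell_0\le r\le\sqrt{2d/N_0}\le Ca_0$. By induction, on $\Omega$,
$$\ell_k+h_k+|e_k|/N_k\le Ca_k\quad(k\le K),\qquad \operatorname{dist}(\theta_n,\theta^*)\le C\sigma . \tag{5.6}$$
Let $\varepsilon=\varepsilon(\sigma)$. If $\varepsilon$ exceeds a small universal constant $c_1<c_0$, then (5.6) already gives (3.1). From now on, assume $\varepsilon\le c_1$.

*Linearisation.* Let $i=\lfloor\log_2(1/\varepsilon)\rfloor$ and $j=K-i$. By (5.1), $\sigma\le(\varepsilon/c_0)^4r$. Hence
$$2^{K+1}\ge\frac n{N_0}\ge\frac{r^2}{2\sigma^2}\ge c\,\varepsilon^{-8},\qquad a_j\le\frac\sigma\varepsilon\le C\varepsilon^3r .$$
For $c_1$ small, it follows that $j\ge0$. It also follows that, on $\Omega$, the points proposed at times $n_j,\ldots,n_K$ are within distance $r$ of $\theta^*$, and are not rejected. Therefore (5.2) telescopes over these stages.

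Since $(3/4)^3<1/2$, $(3/2)^{5/4}<2$, $(3/2)^{9/4}<5/2$ and $(5/4)^3<2$, the first inequality in (5.1) gives
$$N_ja_j\le Cn\sigma\varepsilon^{1/3},\qquad \sum_{k=j}^KN_ka_k\,\varepsilon(a_k)\le Cn\sigma\varepsilon,\qquad \sum_{k=j}^KN_kG(a_k)\le CD_*, \tag{5.7}$$
where $D_*=n\sigma^2\varepsilon^{2/3}$. Let $Z=\sum_{k=j}^KL_{\tau_k}e_k$. By Lemma 1(a), (5.2), (5.6) and (5.7), on $\Omega$,
$$\operatorname{dist}(\theta_n,\theta^*)\le\frac{|Z|}n+C\sigma\varepsilon^{1/3},\qquad |Z|\le Cn\sigma . \tag{5.8}$$

*Study of $Z$.* This step uses Gaussian averaging of an exponential inequality, as in [20, 21]. Fix $\lambda\in T_{\theta^*}\Theta$. Apply Lemma 3 conditionally at each stage $k\ge j$, to the vector $L_{\tau_k}^\dagger\lambda$, whose norm is at most $|\lambda|$. This gives $\mathbb E\,e^{\Phi(\lambda)}\le1$, where
$$\Phi(\lambda)=\langle\lambda,Z\rangle-\frac n2|\lambda|^2-CnG(|\lambda|)-C\sum_{k=j}^KN_k\Big[G(h_k)+G\big(\sqrt{d/N_k}\big)\Big].$$
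Let $\eta>0$ be deterministic, with $\eta d\le2n\sigma^2$. Define
$$W=\log\int e^{\Phi(\lambda)}\,N\big(0,\tfrac\eta nI\big)(d\lambda),\qquad\text{so that}\qquad \mathbb E\,e^W\le1 .$$
By Jensen's inequality, for every vector $\lambda_0$,
$$W\ge\int\Phi(\lambda)\,N\big(\lambda_0,\tfrac\eta nI\big)(d\lambda)-\frac{n|\lambda_0|^2}{2\eta}.$$
Choose $\lambda_0=\eta Z/((1+\eta)n)$. On $\Omega$, the third moment of $|\lambda|$ under this Gaussian distribution is at most $C\sigma^3$. Since $G(x)\le G(\sigma)(1+x^3/\sigma^3)$, the mean of $nG(|\lambda|)$ is at most $CD_*$. The last term of $\Phi$ is bounded by (5.6) and (5.7). Thus, on $\Omega$,
$$W\ge\frac{\eta|Z|^2}{2(1+\eta)n}-\frac{\eta d}2-CD_*,$$
which can be written
$$\frac{|Z|^2}n\le(1+\eta)\Big(d+\frac{2W+CD_*}\eta\Big). \tag{5.9}$$

*Conclusion.* Take $\eta=\sqrt{(2t+D_*)/d}$, which satisfies $\eta d\le2n\sigma^2$. By Markov's inequality, $W\le t$ with probability at least $1-e^{-t}$. On the intersection of this event with $\Omega$, (5.9) gives
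$$\frac{|Z|^2}n\le\big(\sqrt d+\sqrt{2t+D_*}\big)^2+CD_*+C\sqrt{dD_*}\le\big(\sqrt d+\sqrt{2t}+C\sqrt{D_*}\big)^2 .$$
Together with (5.8), this proves (3.1). ∎

### 5.2. Proof of Proposition 2

Write $\ell=\operatorname{dist}(\theta_n,\theta^*)$, $\bar\sigma=\sigma_{n,0}$ and $\bar\varepsilon=\varepsilon(\bar\sigma)$. Since (5.6) holds for every $t$, integration gives $(\mathbb E\,\ell^4)^{1/4}\le C\bar\sigma$. So (3.2) only needs to be proved when $\bar\varepsilon$ is below a small universal constant.

Use the construction of Section 5.1 with $t=2\log(1/\bar\varepsilon)$. Then $\sigma\le\sqrt{1+t}\,\bar\sigma$ and $\varepsilon\le(1+t)^{1/8}\bar\varepsilon$. Consequently, $\varepsilon\le c_1$ and $\sigma\varepsilon^{1/3}\le C\bar\sigma\bar\varepsilon^{1/4}$.

This time, take $\eta=\sqrt{D_*/d}$. Since $n\sigma^2\ge1$,
$$\mathbb E[W;\Omega]\le\mathbb E[e^W-1;\Omega]\le\mathbb P(\Omega^c)\le\bar\varepsilon^2\le D_* .$$
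Hence (5.9) gives $\mathbb E[|Z|^2;\Omega]\le n(\sqrt d+C\sqrt{D_*})^2$. By (5.8) and Hölder's inequality,
$$\mathbb E[\ell^2;\Omega]^{1/2}\le\sqrt{d/n}+C\sigma\varepsilon^{1/3},\qquad \mathbb E[\ell^2;\Omega^c]^{1/2}\le C\bar\sigma\bar\varepsilon^{1/2}.$$
This proves (3.2).

For (3.3), note that $\psi_P-\psi_*$ is orthogonal to the range of $J_*$, by (r2). Expanding the square and using (r1) at $\theta^*$,
$$h^2(P,P_{\theta_n})\le\omega^2+\ell^2+2\omega\ell\,\varepsilon(\ell)\le\omega^2+\ell^2+2\omega\bar\varepsilon\,\ell\,(1+\ell/\bar\sigma).$$
Take expectations, and use (3.2) and $\bar\sigma^2\le2(\omega^2+d/n)$. ∎

### 5.3. Proof of Proposition 3

Let $\sigma=\sqrt{d/n}\le r$, $\varrho=\sqrt{\sigma r}$ and $\alpha=36\,\varpi(\varrho/R)^2<1$. The closed ball of radius $\varrho$ around $\theta^*$ is compact. On this ball, Lemma 1(b) gives $|dF(v)|^2\ge(1-\alpha)|v|^2$. On its boundary, Lemma 1(a) gives $|F|>\varrho/2$.

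Thus $F$, restricted to the part of this ball where $|F|<\varrho/2$, is a proper local diffeomorphism into $\{|y|<\varrho/2\}$. It is therefore a covering of this simply connected set, and has a $C^1$ section $y\mapsto\theta(y)$. In the parameter $y$, the Fisher information matrix is at most $(1-\alpha)^{-1}I$.

Let $\hat p$ be the density of the absolutely continuous part of $\hat P$, and put $\hat y=J_*^\dagger(2\sqrt{\hat p}-\psi_*)$. Then $|\hat y-y|\le h(\hat P,P_{\theta(y)})$.

Give the orthonormal coordinates of $y$ independent priors, with density $a^{-1}\cos^2(\pi y_l/2a)$ on $[-a,a]$, where $a=\varrho/(4\sqrt d)$. Each prior has Fisher information $\pi^2/a^2$. The van Trees inequality states that the Bayes quadratic risk of a real parameter is at least the reciprocal of the sum of the prior information and the mean information of the sample. It holds under differentiability in quadratic mean [22]. Apply it to each coordinate, conditionally on the others. The Bayes risk of $\hat y$ is then at least
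$$\frac d{n/(1-\alpha)+16\pi^2d/\varrho^2}\ \ge\ \frac dn\Big(1-\alpha-16\pi^2\,\frac\sigma r\Big).$$
Finally, $\varrho/R\le(\sigma/R)^{1/4}$ gives $\alpha\le36\,\varepsilon(\sigma)^2$, and (5.1) gives $\sigma/r\le(\varepsilon(\sigma)/c_0)^4$. ∎

### 5.4. Proof of Proposition 4

*Proof of (i).* This is the usual majority argument. Run the pilot on $\nu$ disjoint samples. Let $\theta^\circ$ be an output that lies within $2r/3$ of more than half of the outputs, or the first output if there is none. By Hoeffding's inequality, more than half of the outputs lie within $r/3$ of $\theta^*$, except with probability at most $e^{-\nu/8}$. In that case, $\operatorname{dist}(\theta^\circ,\theta^*)\le r$, and (3.3) applies conditionally to the remaining $n'$ observations. Otherwise, use $h^2\le8$. ∎

*Proof of (ii).* For any finite set $\mathcal Q$ of distributions, there is an estimator $\hat Q\in\mathcal Q$, based on $n_*$ observations, such that for every $P$ [14, 15]
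$$\mathbb E\,h^2(P,\hat Q)\le C\Big(\min_{Q\in\mathcal Q}h^2(P,Q)+\frac{1+\log|\mathcal Q|}{n_*}\Big).$$
Apply this to the net. For suitable constants, Markov's inequality gives $h(\hat Q,P_{\theta^*})\le\delta$ with probability at least $3/4$. ∎

*Proof of (iii).* Since $r\le1$ and $r/R$ is fixed, $n/d\to\infty$. The upper bound is (i), with $\nu=\lceil16\log(n/d)\rceil$. The lower bound is Proposition 3. ∎

## Appendix A. Proofs of geometric lemmas

By (r1) and the local Hopf–Rinow theorem, a point $\theta$ within distance $R$ of $\theta^*$ is joined by a minimising geodesic to every point at distance less than $R$ from $\theta$.

### A.1. Lemma 1

(a) Write $\theta=\operatorname{Exp}_{\theta^*}(v)$, with $|v|=\ell$. By (r1), $|F(\theta)-v|\le\ell\,\varpi(\ell/R)$. Also $|F(\theta)|\le h(P_\theta,P_{\theta^*})\le\ell$.

(b) Assume $\ell>0$. Let $v\in T_{\theta'}\Theta$ be a unit vector, and $\theta''=\operatorname{Exp}_{\theta'}(\ell v)$. By (r1) at $\theta'$, the vector $\ell J_{\theta'}v$ differs from
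$$(\psi_{\theta''}-\psi_\theta)-(\psi_{\theta'}-\psi_\theta)$$
by at most $\ell\varpi(\ell/R)$. By (r1) at $\theta$, the images of the two brackets under $I-\Pi_\theta$ have norms at most $2\ell\varpi(2\ell/R)$ and $\ell\varpi(\ell/R)$. The total is at most $6\ell\varpi(\ell/R)$.

(c) This follows from positivity of the densities, in the spirit of Glaeser's inequality. By homogeneity, assume $|\lambda|=1$. If $4/A>R$, the right-hand side is at least $8$, and there is nothing to prove.

Otherwise, let $t=4/A$. By (r1), each function $\sqrt{p_\theta}\,(2\pm tz)$ lies within $t\varpi(t/R)$ of a nonnegative function. This bounds the norm of its negative part. Adding the two squared bounds gives
$$E_\theta\,(|z|-2/t)_+^2\le2\varpi(t/R)^2 .$$
On $\{|z|>A\}$, one has $|z|\le2(|z|-2/t)$. Therefore
$$E_\theta[z^2;|z|>A]\le8\,\varpi\big(4/(AR)\big)^2\le128\,\varpi\big(1/(AR)\big)^2 .\qquad∎$$

### A.2. Lemma 2

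Since $|T_\tau|\le h(P,P_\tau)\le\omega+\operatorname{dist}(\tau,\theta^*)$, one has $|v|\le S$. By (r1),
$$|F(\operatorname{Exp}_\tau v)-F(\tau)-L_\tau v|\le S\,\varepsilon(S).$$
By (r2), $J_*^\dagger(\psi_P-\psi_\tau)=-F(\tau)$. Hence, by Lemma 1(b),
$$|L_\tau T_\tau+F(\tau)|=\big|J_*^\dagger(I-\Pi_\tau)(\psi_P-\psi_\tau)\big|\le6S\,\varepsilon(S).$$
Multiply the first inequality by $N+b\le2N$, and the second by $b\le N$. The triangle inequality gives (5.2). ∎

## Appendix B. Proof of the exponential inequality

This appendix proves Lemma 3. The budget $B$ is used twice. Its positivity bounds the squares of the weighted scores in every direction. Its determinant controls how much weight is removed under the model.

Throughout, $s=s_\tau$. The symbols $E$ and $\|\cdot\|_\tau$ denote the expectation and the $L^2$ norm under $P_\tau$.

### B.1. Two deterministic inequalities

Consider one step, from an operator $B\succ0$. Define the following functions of the observation:
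$$q=\langle s,B^{-1}s\rangle,\qquad w=\frac1{1+q},\qquad m=1-w .$$
Since $w^2q=m(1-m)\le1/4$, the operator $\tilde B=B-w^2s\otimes s$ satisfies $0\prec\tilde B\preceq B$. The updated operator $B'=\tilde B+I$ is therefore positive definite. Moreover,
$$\frac{\det\tilde B}{\det B}=1-m+m^2\ge e^{-m},\qquad \frac{\det B'}{\det\tilde B}=\det(I+\tilde B^{-1})\ge1+\operatorname{tr}B^{-1}=1+Eq .$$
By Jensen's inequality,
$$\log(1+Eq)\ge E\log(1+q)=-E\log(1-m)\ge Em+\tfrac12Em^2 .$$
After $b$ steps, $B_b=(\beta+b)I-\sum_iw_i^2(x_i)\,s(x_i)\otimes s(x_i)$ lies between $0$ and $(\beta+b)I$. Consequently, for every sequence of observations,
$$\sum_{i\le b}w_i^2(x_i)\,\langle\lambda,s(x_i)\rangle^2\le(\beta+b)\,|\lambda|^2, \tag{B.1}$$
$$\sum_{i\le b}\Big(Em_i+\tfrac12Em_i^2-m_i(x_i)\Big)\le\log\frac{\det B_b}{\det B_0}\le d\log\Big(1+\frac b\beta\Big). \tag{B.2}$$

### B.2. One step

Let $h=h(P,P_\tau)$, and put
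$$\sigma=\max\big(|\lambda|,h,\sqrt{d/N}\big),\qquad a=\min(1,\sigma/R)^{1/4},\qquad \varepsilon=\varpi(a)=\varepsilon(\sigma),\qquad \gamma=\frac{a^2}{60}.$$
Then $\gamma\le a\le\varepsilon\le1$. For a fixed $B\succ0$, define
$$z=\langle\lambda,s\rangle,\qquad y=wz,\qquad f=y-\frac{y^2}{2\varepsilon}+\gamma m,\qquad M=\|m\|_\tau .$$
The following inequality will be proved:
$$\log\int e^f\,dP\le Ey+\langle\lambda,T_\tau\rangle+\Big(1-\frac1\varepsilon\Big)\frac{|\lambda|^2}2+\gamma\Big(Em+\frac{M^2}2\Big)+C\varepsilon\sigma^2. \tag{B.3}$$

*Truncation.* Let $\mathcal A=\{|z|\le a^3\}$. Then
$$\|z1_{\mathcal A^c}\|_\tau\le C\varepsilon\sigma,\qquad E[mz^21_{\mathcal A}]\le a^3M\sigma . \tag{B.4}$$
If $\sigma\le R$, the first bound is Lemma 1(c), because $|\lambda|/(a^3R)\le a$. If $\sigma>R$, it is trivial, because $\varepsilon=1$. The second bound is the Cauchy–Schwarz inequality.

Define
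$$g=\min(y,\varepsilon)-\frac{y^2}{2\varepsilon}1_{\mathcal A}+\gamma m .$$
On $\mathcal A$ one has $|y|\le\varepsilon$, so $g=f$. Everywhere, $y-y^2/(2\varepsilon)\le\min(y,\varepsilon/2)$. Hence $f\le g\le2\varepsilon$.

Since $m^2\le m$, (B.4) gives $\|mz1_{\mathcal A}\|_\tau\le\sqrt{a^3M\sigma}\le\gamma M+15a\sigma$. Therefore
$$\|g-z1_{\mathcal A}\|_\tau\le\|mz1_{\mathcal A}\|_\tau+\frac{a^3\sigma}{2\varepsilon}+\|z1_{\mathcal A^c}\|_\tau+\gamma M\le C\varepsilon\sigma+2\gamma M . \tag{B.5}$$

*Expectation under the model.* From $y^2\ge z^2-2mz^2$ and (B.4),
$$Eg\le Ey+\gamma Em-\frac{|\lambda|^2}{2\varepsilon}+C\varepsilon\sigma^2+a^2M\sigma . \tag{B.6}$$
Let $\vartheta(x)=e^x-1-x$. For $x\le2\varepsilon$, one has $\vartheta(x)\le e^{2\varepsilon}x^2/2$. By (B.5), and since $2e^2<15$,
$$E\vartheta(g)\le\frac{e^{2\varepsilon}}2\big(|\lambda|+C\varepsilon\sigma+2\gamma M\big)^2\le\frac{|\lambda|^2}2+C\varepsilon\sigma^2+C\gamma M\sigma+15\gamma^2M^2 . \tag{B.7}$$

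*Change of distribution.* The function $\vartheta$ is $7$-Lipschitz on $(-\infty,2]$, and $\vartheta(x)\le x^2$ for $|x|\le1$. Thus $0\le\vartheta(g)\le z^21_{\mathcal A}+7|g-z1_{\mathcal A}|$. With (B.4) and (B.5), this gives
$$\|e^g-1-z\|_\tau\le C\varepsilon\sigma+16\gamma M .$$
Let $\delta=\sqrt p-\sqrt{p_\tau}$. Then $\|\delta\|=h/2$, and $2\int z\sqrt{p_\tau}\,\delta\,d\mu=\langle\lambda,T_\tau\rangle$. Expanding $p=(\sqrt{p_\tau}+\delta)^2$,
$$\int(e^g-1)\,dP=E(e^g-1)+2\int(e^g-1)\sqrt{p_\tau}\,\delta\,d\mu+\int(e^g-1)\,\delta^2\,d\mu .$$
The middle term is at most $\langle\lambda,T_\tau\rangle+C\varepsilon\sigma^2+16\gamma M\sigma$. The last term is at most $C\varepsilon\sigma^2$, because $g\le2\varepsilon$. This is the purpose of the large coefficient $1/\varepsilon$ in $f$.

Now use $\log\int e^f\,dP\le\int(e^g-1)\,dP$, and add (B.6) and (B.7). The result is (B.3), with $C\gamma M\sigma+15\gamma^2M^2$ in place of $\gamma M^2/2$. Since $15\gamma\le1/4$, and $C\gamma M\sigma\le\gamma M^2/4+C^2\gamma\sigma^2$, inequality (B.3) follows.

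### B.3. Conclusion

Let $f_i$ be the function $f$ at step $i$, and $\Gamma_i$ the corresponding right-hand side of (B.3). Both are determined by $x_1,\ldots,x_{i-1}$. Therefore
$$\mathbb E\exp\sum_{i\le b}\big(f_i(x_i)-\Gamma_i\big)\le1 .$$
By (B.1) and (B.2),
$$\sum_{i\le b}\big(f_i(x_i)-\Gamma_i\big)\ge\langle\lambda,e\rangle-\frac b2|\lambda|^2-\frac{\beta|\lambda|^2}{2\varepsilon}-\gamma d\log\Big(1+\frac N\beta\Big)-CN\varepsilon\sigma^2 .$$
Here the two terms $b|\lambda|^2/(2\varepsilon)$, one from (B.1) and one from (B.3), have cancelled.

Since $\beta/N\le\min(1,\sigma^2/R^2)=a^8$, one has $\beta|\lambda|^2/\varepsilon\le N\varepsilon\sigma^2$. Since $x\log(1+R^2/x)$ increases with $x$, and $d/N\le\sigma^2$,
$$\gamma d\log(1+N/\beta)\le a^2N\sigma^2\log(1+a^{-8})\le CN\varepsilon\sigma^2 .$$
Hence $\log\mathbb E\exp\langle\lambda,e\rangle\le b|\lambda|^2/2+CNG(\sigma)$, which implies (5.3). ∎

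## Appendix C. Background on the information metric

*Regularity and curvature.* For a regular model, $(\theta,v)\mapsto\psi_{\operatorname{Exp}_\theta(v)}$ is $C^1$. Its derivative is uniformly continuous on a compact neighborhood of $(\theta^*,0)$. So the remainder in (r1), divided by $|v|$, tends to zero uniformly as $v\to0$. Choosing $R$ small and taking a concave majorant gives a modulus.

Along a geodesic, the second derivative of $\psi$ is its second fundamental form $\mathrm{II}$. If $\|\mathrm{II}(v,v)\|\le\kappa|v|^2$, the remainder in (r1) is therefore at most $\kappa|v|^2/2$. In any coordinates, $\mathrm{II}(v,v)$ is the normal component of $\partial_v^2\psi$. Thus one may take
$$\kappa=\sup_{\theta,\,v\ne0}\ \|\partial_v^2\psi_\theta\|\big/\|\partial_v\psi_\theta\|^2, \tag{C.1}$$
where $\theta$ ranges over the region traversed by the geodesics in (r1).

*A spurious minimum.* Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le\chi(0)=1$. For small $\rho>0$, let $b(\theta)=\rho^2\chi^2(\theta/\rho)$, and
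$$P_\theta=(1-b^2)\,N(\theta,1)+b^2\,N(2\rho^{-3},1),\qquad\theta\in\mathbb R .$$
Write $p_\theta=f^2+g^2$, according to these two terms. Differentiating in $\theta$,
$$|(\sqrt{p_\theta})''|\le|f''|+|g''|+f'^2/f+g'^2/g .$$
The right-hand side is bounded in $L^2$, uniformly in $\theta$ and $\rho$, because $b''$ and $b'^2/b$ are bounded.

Also, $\sqrt{p_\theta}$ is within $2\rho^2$ in $L^2$ of the square-root density of $N(\theta,1)$. By Landau's interpolation inequality, their first derivatives differ by $O(\rho)$. So the Fisher information is $1+O(\rho)$, and (C.1) gives a radius $R$ independent of $\rho$.

Now let $\theta^*=0$. The mean of $P_0$ is $2\rho$. For $|\theta|\ge\rho$, the Kullback–Leibler divergence is therefore a constant plus $(\theta-2\rho)^2/2$. It has a strict local minimum at $2\rho$, which is an attractor of the mean natural gradient flow.

*Failure of maximum likelihood.* In $\mathbb R^d$ with $d\ge7$, consider the location model
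$$\sqrt{p_\theta(x)}\ \propto\ \big(1+|x-\theta|^{-1}\big)\,e^{-|x-\theta|^2/4}.$$
This function belongs to the Sobolev space $H^2$, so (C.1) is finite and (r1) holds everywhere. The likelihood is infinite whenever $\theta$ equals an observation, and finite otherwise. Hence the maximum-likelihood estimator $\hat\theta=x_1$ is inconsistent.
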